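\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks[1]

\newcommand\Z{\mathbb{Z}}
\newcommand\cri{\mathrm{cri}}
\newcommand\lat{\mathrm{lat}}
\newcommand\Hg{\mathrm{H}}
\newcommand\YM{\mathrm{YM}}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{Exact non-Abelian boson-fermion duality in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A duality is most informative when one of its two sides can be solved.
Here we construct a boson-fermion duality in four dimensions whose fermion side is free already on the lattice.
The boson side is a U($N$) gauge theory with $N_f\leq N$ fundamental scalars, and its vacuum angle $\pi$ is supplied by the determinant of a heavy Wilson fermion.
We take Hua's Poisson kernel as the weight of the scalars and let the fermion cross each link in one direction only.
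The theory then equals $N_f$ free Wilson fermions for every $N$ and every scalar coupling, without counterterms.
We obtain the Higgs-confinement critical line and the free energy in closed form, show that the continuum limit consists of $N_f$ free Dirac fermions, and map all local gauge-invariant operators to the fermion side.
This strengthens the duality of Furusawa and Nishida, which is Abelian and whose critical point is controlled only perturbatively and only when the fermion in the determinant is light.
\end{abstract}

\maketitle

\section{Introduction}
How a fermion can be built from bosonic fields depends strongly on the spacetime dimension.
In three dimensions (3D), the mechanism is flux attachment~\cite{Wilczek,Polyakov}.
Its relativistic form identifies a critical scalar coupled to a level-one Chern-Simons gauge field with a free Dirac fermion~\cite{Karch,Seiberg}.
More generally, the U($N$) theory with $N_f\leq N$ scalars is expected to describe $N_f$ Dirac fermions~\cite{Aharony}.

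Chen, Son, Wang, and Raghu derived the Abelian case on a Euclidean lattice by generating the Chern-Simons term with a massive Wilson fermion and integrating over the gauge field link by link~\cite{Chen}.
The resulting fermion becomes free when a four-fermion counterterm is tuned.
Chen and Zimet treated U($N$) to first order in the temperature of the scalars, assuming that the remaining colors are confined with a gap~\cite{Zimet}.
Jian, Bi, and You obtained one exactly free Majorana fermion from SO(3) with tuned counterterms and from O(3) without them, using the fact that the Wilson projectors in 3D have rank one~\cite{Jian}.

Furusawa and Nishida carried this approach to 4D and proposed that scalar QED with the vacuum angle $\pi$ is dual to a free Dirac fermion~\cite{Furusawa}.
Their gauged XY model maps to a Wilson fermion with six self-interactions, and they locate its critical line at $M=-1.94/\beta+O(1/\beta^2)$ by perturbation theory.
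Here $1/\beta$ is the XY temperature and $M$ is the mass of the fermion that generates the vacuum angle.
The transition is therefore under control only for $|M|\ll1$, whereas the bosonic interpretation is most natural when this fermion is as heavy as the cutoff.
They left the non-Abelian case for future work.
A 4D web with Maxwell and theta terms has since been proposed in the continuum~\cite{Murugan}, and Higgs phases have been recognized as symmetry-protected topological phases in other gauge theories~\cite{Verresen,Dumitrescu}.
To our knowledge, however, the 4D lattice duality has been neither solved nor made non-Abelian.

In this work we do both, by choosing a different discretization of the same continuum fields.
Each link of $\Z^4$ carries a dynamical gauge field $U_{yx}=U_{xy}^\dagger\in\mathrm{U}(N)$ and an external flavor gauge field $B_{yx}=B_{xy}^\dagger\in\mathrm{U}(N_f)$.
Each site carries an $N\times N_f$ scalar matrix $\phi_x$ with $\phi_x^\dagger\phi_x=1$.
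The Higgs action is
\begin{align}\label{eq:higgs}
S_\Hg = N\sum_{\langle xy\rangle}
\ln\frac{\bigl|\det(1-tB_{xy}\phi_y^\dagger U_{yx}\phi_x)\bigr|^2}{(1-t^2)^{N_f}}
\end{align}
with a coupling $0<t<1$.
The summand is symmetric in $x$ and $y$.
For small $t$ it reduces to the usual term $-2Nt\,\mathrm{Re}\tr(B_{xy}\phi_y^\dagger U_{yx}\phi_x)$, and for $N=1$ it defines a gauged XY model.

The Wilson fermion $\chi_x$ has four spinor and $N$ color components.
It lives on the sublattice $\Lambda$ where both $x_1+x_2$ and $x_3+x_4$ are even, which is the hypercubic lattice spanned by
\begin{align}
e_{1,2} = \pm\hat1+\hat2, \qquad e_{3,4} = \pm\hat3+\hat4.
\end{align}
For each of the eight vectors $e=\pm e_a$, let $e'$ be its component along $\hat1$ or $\hat3$.
The fermion hops from $x$ to $x+e$ by way of $x+e'$:
\begin{align}\label{eq:wilson}
& \bar\chi D_M[U]\chi = (4+M)\sum_{x\in\Lambda}\bar\chi_x\chi_x - K[\chi,U], \notag\\
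& K[\chi,U] = \sum_{x\in\Lambda,\,e}\bar\chi_{x+e}P_e\,U_{x+e,x+e'}U_{x+e',x}\,\chi_x,
\end{align}
where $P_e=(1+\gamma\cdot e/\sqrt2)/2$ with Hermitian gamma matrices and $M>-4$.
For $U=1$, this is the standard Wilson action on $\Lambda$.
Its only unusual feature is that a hop and its reverse pass on opposite sides of a plaquette.

The partition function is
\begin{align}\label{eq:partition}
Z[B] = \int\!DU\,D\phi\,D\bar\chi D\chi\,e^{-S_\Hg-\bar\chi D_M[U]\chi},
\end{align}
with normalized invariant measures and the periodicity $x\sim x+Le_a$, so that $\Lambda$ has $L^4$ sites.
As in Refs.~\cite{Chen,Furusawa}, there is no bare plaquette action, and we follow their strategy of integrating out either the bosons or the fermions.

\section{Fermionic theory}
\subsection{Lattice action}
Two observations make the bosonic integrals elementary.
The first is that the weight of each link in Eq.~(\ref{eq:higgs}) is the Poisson kernel of U($N$),
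\begin{align}\label{eq:kernel}
p(V,U) = \frac{\det(1-VV^\dagger)^N}{|\det(1-V^\dagger U)|^{2N}},
\end{align}
evaluated at $U=U_{yx}$ and
\begin{align}\label{eq:V}
V = V_{yx} \equiv t\,\phi_yB_{yx}\phi_x^\dagger.
\end{align}
This follows from $\det(1-XY)=\det(1-YX)$ and $\phi^\dagger\phi=1$.
Hua's formula~\cite{Hua} states that, for $\|V\|<1$,
\begin{align}\label{eq:hua}
\int\!dU\,p(V,U)f(U) = f(V)
\end{align}
whenever $f$ is a polynomial in the entries of $U$ that does not involve their complex conjugates.
We recall its proof in Appendix~\ref{app:hua}.
The same property underlies the solution of the Lloyd model~\cite{Lloyd} and the Poisson ensemble of scattering matrices~\cite{Mello}, and inverse determinants have served as plaquette weights in Ref.~\cite{Budczies}.

The second observation is that Eq.~(\ref{eq:wilson}) never uses a link in both directions.
A link along $\hat1$ is crossed only from even to odd $x_1+x_2$, and a link along $\hat2$ only from odd to even $x_1+x_2$.
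The same holds for $\hat3$ and $\hat4$ with $x_3+x_4$.
In each of the two planes, this is the orientation of the Chalker-Coddington network~\cite{Chalker}.
If we take the matrix along this orientation as the integration variable of each link, then $e^{K[\chi,U]}$ is a polynomial in these variables that contains none of their conjugates.

Equation~(\ref{eq:hua}) can thus be applied to one link after another, and it simply replaces $U$ by $V$:
\begin{align}\label{eq:replace}
\int\!DU\,e^{-S_\Hg}e^{K[\chi,U]} = e^{K[\chi,V]}.
\end{align}
Links that are not crossed contribute a factor of one.
The scalar at the middle of each hop cancels, leaving
\begin{align}
V_{x+e,x+e'}V_{x+e',x} = t^2\phi_{x+e}B_{x+e,x+e'}B_{x+e',x}\phi_x^\dagger.
\end{align}
We now complete $\phi_x$ to a unitary matrix $(\phi_x,\phi_x^\perp)$ and change variables to
\begin{align}\label{eq:psi}
\psi_x &= t\,\phi_x^\dagger\chi_x, & \bar\psi_x &= t\,\bar\chi_x\phi_x, \notag\\
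\xi_x &= \phi_x^{\perp\dagger}\chi_x, & \bar\xi_x &= \bar\chi_x\phi_x^\perp,
\end{align}
whose Jacobian is $t^{8N_f}$ per site.
The action becomes
\begin{align}\label{eq:fermion_lattice}
\bar\chi D_M[V]\chi = \bar\psi D_{M'}[B]\psi + (4+M)\sum_{x\in\Lambda}\bar\xi_x\xi_x
\end{align}
with
\begin{align}\label{eq:mass}
M' = \frac{4+M}{t^2}-4.
\end{align}
It no longer depends on $\phi$.
The integrals over $\phi$ and $\xi$ are then immediate, and we arrive at our central result,
\begin{align}\label{eq:duality}
Z[B] = \left[t^{8N_f}(4+M)^{4(N-N_f)}\right]^{L^4}\det D_{M'}[B].
\end{align}

This identity holds in any volume and any background for all $N\geq N_f$, $t$, and $M$.
Insertions of the gauge-invariant fields $\psi$ and $\bar\psi$ do not affect Eq.~(\ref{eq:replace}), so all their correlation functions are those of $N_f$ free Wilson fermions.
The other $N-N_f$ colors have no hopping term.
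Their confinement is thus derived rather than assumed.

The routing in Eq.~(\ref{eq:wilson}) is essential.
In Ref.~\cite{Furusawa}, a U(1) link variable $z$ multiplies the forward hop and $z^*$ multiplies the backward hop.
The term containing one of each has the coefficient $zz^*=1$ for any scalar weight, while a free fermion would require it to be $\langle z\rangle\langle z^*\rangle$.
For a positive weight, the two agree only if $z$ does not fluctuate.
Hence no choice of the XY potential alone can remove the self-interactions.

\subsection{Phase diagram}
For $B=1$, the operator $D_{M'}$ in momentum space is
\begin{align}
D(k) = i\sum_a\Gamma^a\sin k_a + M' + \sum_aw_a,
\end{align}
where $\Gamma^a=\gamma\cdot e_a/\sqrt2$ and $w_a=1-\cos k_a$.
It satisfies $D^\dagger D=\Delta$ and $\det D=\Delta^2$ with
\begin{align}\label{eq:Delta}
\Delta(k) &= \sum_a\sin^2k_a + \Bigl(M'+\sum_aw_a\Bigr)^2 \notag\\
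&= M'^2 + 2(1+M')\sum_aw_a + 2\sum_{a<b}w_aw_b.
\end{align}
A zero requires every $k_a$ to be $0$ or $\pi$ and $M'=-2n$, where $n$ counts the components equal to $\pi$.
From now on we take $-2<M<0$.
Because $M'>M$, the doublers then remain massive, and the only transition lies at $M'=0$, that is, at
\begin{align}\label{eq:critical}
t_\cri = \sqrt{1+M/4}.
\end{align}
In particular, we may set $M=-1$, for which the gap of $\chi$ in a trivial gauge field equals the cutoff, and find $t_\cri=\sqrt3/2$.

The free energy per site of $\Lambda$ for $L\to\infty$ is
\begin{align}
F &= -8N_f\ln t - 4(N-N_f)\ln(4+M) \notag\\
&\quad - 2N_f\int_{-\pi}^\pi\!\frac{d^4k}{(2\pi)^4}\ln\Delta(k).
\end{align}
Its leading singularity comes from $\Delta\simeq k^2+M'^2$ at small $k$ and equals $-N_fM'^4\ln(M'^2)/(16\pi^2)$.
Since $M'=4(t_\cri^2/t^2-1)$ vanishes linearly, the transition is continuous along the whole line (\ref{eq:critical}), and the correlation length $\simeq1/|M'|$ diverges with the exponent $\nu=1$.

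\subsection{Continuum action}
Let $a_\lat$ be the spacing of $\Lambda$.
We keep $M$ fixed and tune only $t$, so that $M'=ma_\lat$.
The rescaled propagator $a_\lat D(a_\lat p)^{-1}$ tends pointwise to $(i\Gamma\cdot p+m)^{-1}$.
For $|M'|\leq1/2$, Eq.~(\ref{eq:Delta}) gives $\Delta\geq\sum_aw_a\geq2k^2/\pi^2$, so this propagator is bounded by the locally integrable function $\pi/(\sqrt2|p|)$.
By dominated convergence and Wick's theorem, all smeared correlation functions of $a_\lat^{-3/2}\psi$ and $a_\lat^{-3/2}\bar\psi$ converge to those of $N_f$ free Dirac fermions.
With the background $B\sim e^{iA}$ restored, their action is
\begin{align}\label{eq:fermion_continuum}
S_\mathrm{F} = \int\!d^4x\,\bar\psi[\gamma^\mu(\partial_\mu-iA_\mu)+m]\psi.
\end{align}
No irrelevant interaction has been discarded in this limit.

The two gapped phases differ in their response to a smooth background.
Applying the determinant formula of Appendix~\ref{app:det} to Eq.~(\ref{eq:duality}), we find, up to a constant and higher derivatives,
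\begin{align}\label{eq:effective}
-\ln Z[B] &\to S_\YM[A] + i\Theta Q[A], \notag\\
Q[A] &= \frac1{32\pi^2}\int\!d^4x\,\epsilon^{\mu\nu\sigma\tau}\tr F_{\mu\nu}F_{\sigma\tau},
\end{align}
where $S_\YM$ denotes reflection-even terms quadratic in the field strength.
The angle is $\Theta=0$ for $M'>0$ and $\Theta=\pi$ for $-2<M'<0$.
These are the trivial and topological insulators~\cite{Qi} for the flavor group U($N_f$).

\section{Bosonic theory}
\subsection{Lattice action}
If $\chi$ is integrated out first, Eq.~(\ref{eq:partition}) becomes
\begin{align}\label{eq:boson_lattice}
Z[B] = \int\!DU\,D\phi\,e^{-S_\Hg}\det D_M[U].
\end{align}
This is a U($N$) gauge-Higgs model whose gauge action $-\ln\det D_M[U]$ is independent of $t$.
The transition at Eq.~(\ref{eq:critical}) is therefore driven by the scalar coupling alone.
The determinant is complex in general, but $Z[1]$ is real and nonnegative by Eq.~(\ref{eq:duality}).

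The two phases are named after their limits.
By Eq.~(\ref{eq:hua}), the mean squared Hilbert-Schmidt norm of $U_{yx}\phi_x-\phi_yB_{yx}$ in the weight $e^{-S_\Hg}$ is $2N_f(1-t)$.
For $t\to1$ the scalar is thus covariantly constant, so we call $t>t_\cri$ the Higgs phase.
For $t\to0$ the scalar decouples and the links are distributed by the Haar measure, so we call $t<t_\cri$ the confinement phase.
Table~\ref{tab:phases} summarizes the correspondence, which for $N=N_f=1$ is the one proposed in Ref.~\cite{Furusawa}.
In the models of Fradkin and Shenker, the two limits are analytically connected~\cite{Fradkin}.
Here they are separated by an exactly located transition at which $\Theta$ jumps.

\begin{table}[b]
\caption{\label{tab:phases}
The two phases for $-2<M<0$ and any $N\geq N_f$, with $t_\cri=\sqrt{1+M/4}$.}
\begin{ruledtabular}
\begin{tabular}{c|cc}
& $t>t_\cri$ & $t<t_\cri$ \\[2pt]\hline
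Boson & Higgs & Confinement \\
Fermion & Topological \ ($M'<0$) & Trivial \ ($M'>0$) \\
Response & $\Theta=\pi$ & $\Theta=0$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Continuum action}
To identify the field theory that Eq.~(\ref{eq:boson_lattice}) discretizes, we expand its action for smooth fields.
On each link, we define $\delta=\phi_yB_{yx}-U_{yx}\phi_x$ and $X=B_{xy}\phi_y^\dagger\delta$.
The constraint on $\phi$ implies $X+X^\dagger=\delta^\dagger\delta$.
With $\tau=t/(1-t)$, the link action is, up to a constant,
\begin{align}
& 2N\,\mathrm{Re}\tr\ln(1+\tau X) \notag\\
&= N\tau\tr\delta^\dagger\delta + N\tau^2\tr X^\dagger X + O(\delta^3).
\end{align}

For the gauge action, Appendix~\ref{app:det} shows that $D_M[U]$ has a gap uniformly over all fields with sufficiently small plaquettes, and that its determinant is $(-1)^Q$ times the exponential of a local functional.
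For $M=-1$, the gap and the range of this functional are both set by the lattice spacing, even at the critical point.
Writing $U\sim e^{ia}$ and $D_\mu\phi=\partial_\mu\phi-ia_\mu\phi+i\phi A_\mu$, we obtain in units of the link length
\begin{align}\label{eq:boson_continuum}
S_\mathrm{B} &= N\!\int\!d^4x\,\tr\!\left[\tau|D_\mu\phi|^2+\tau^2|\phi^\dagger D_\mu\phi|^2\right] \notag\\
&\quad + S_\YM[a] + i\pi Q[a],
\end{align}
where $|Y|^2=Y^\dagger Y$.
This is U($N$) scalar QCD with the vacuum angle $\pi$ in the fixed-length limit.
For $N=N_f=1$, the two scalar terms have the same form, and the shift $a\to a+A$ gives the fixed-length version of the scalar QED in Ref.~\cite{Furusawa}.

Equation~(\ref{eq:boson_continuum}) has the same status as its counterparts in Refs.~\cite{Chen,Zimet,Furusawa}.
It is the expansion of the lattice action for smooth fields, whereas the path integral is not restricted to them, and Eq.~(\ref{eq:boson_lattice}) is our nonperturbative definition of the theory.
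In particular, the confinement phase should not be identified with a pure gauge theory at the vacuum angle $\pi$.
Such a theory is constrained by its one-form symmetry~\cite{Gaiotto}, which the full determinant breaks.

\subsection{Local operators}
The duality extends to every local observable, including those for which Eq.~(\ref{eq:hua}) does not apply directly.
Let $O$ be a gauge-invariant polynomial in $\chi$ and $\bar\chi$ whose coefficients are bounded functions of finitely many $U$ and $\phi$.
Plaquettes and monopole currents~\cite{DeGrand} are examples.
We fix the gauge $\phi_x=(1_{N_f},0)^T$, denote the set of links in $O$ by $\ell$, and let $K_O$ be the sum of the hopping terms that cross $\ell$.
The links outside $\ell$ are integrated as before, which sets $U=V$ on them.
We then define
\begin{align}\label{eq:map}
\hat O = \biggl\langle e^{-K_O[\chi,V]}\!\int\prod_{l\in\ell}dU_l\,p(V_l,U_l)\,O\,e^{K_O[\chi,U]}\biggr\rangle_{\!\xi},
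\end{align}
where the bracket is the on-site Gaussian average over $\xi$ from Eq.~(\ref{eq:fermion_lattice}).
The first factor allows the full weight $e^{K[\chi,V]}$ to be factored out, so $\langle O\rangle$ equals the expectation value of $\hat O$ in the free theory.

The operator $\hat O$ is a polynomial in $\psi$ and $\bar\psi$ supported within one link of $O$.
If two operators are at least three links apart, they share neither a hopping term nor a site in Eq.~(\ref{eq:map}), and their integrals factorize.
For mutually separated operators, we therefore have
\begin{align}\label{eq:correlators}
\langle O_1\cdots O_n\rangle = \langle\hat O_1\cdots\hat O_n\rangle_\mathrm{free},
\end{align}
while closer operators can be treated as one.
Every local correlation function is thus a finite sum of products of Wilson propagators.
Connected correlations decay exponentially for $t\neq t_\cri$, and at $t=t_\cri$ no local operator detects a massless mode other than the $N_f$ Dirac fermions.

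As an example, take $N=1$ and $B=1$, and let $z=\phi_y^*U_{yx}\phi_x$ on a link crossed from $x$ to $y$.
Using $\int\!dz\,p(t,z)z^j=t^{|j|}$ in Eq.~(\ref{eq:map}), we find
\begin{align}
z \leftrightarrow t, \qquad
z^* \leftrightarrow \frac{1-(1-t^2)e^{-J}}{t},
\end{align}
where $J$ is the sum of the two terms $\bar\psi P_e\psi$ that cross this link.

The operator that drives the transition has an even simpler image.
Let $t$ take the value $t_x$ on the eight links attached to each $x\in\Lambda$.
A hop from $x$ to $y$ then acquires the factor $t_xt_y$, and Eqs.~(\ref{eq:psi})--(\ref{eq:duality}) hold with $t$ replaced by $t_x$ site by site.
Differentiation at distinct sites yields the exact correspondence
\begin{align}\label{eq:energy}
\mathcal{E}_x \equiv -t_x\frac{\partial S_\Hg}{\partial t_x}
\ \leftrightarrow\ 8N_f + 2(4+M')\bar\psi_x\psi_x.
\end{align}
The left side contains only bosonic fields.
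At the critical point, the massless propagator $G(r)\simeq\Gamma\cdot r/(2\pi^2|r|^4)$ gives
\begin{align}
\langle\mathcal{E}_r\mathcal{E}_0\rangle_c = -64N_f\tr[G(r)G(-r)] \simeq \frac{64N_f}{\pi^4|r|^6},
\end{align}
with $r$ in units of the spacing of $\Lambda$.
The energy operator of the scalars thus has the scaling dimension $3$ for all $N$ and $N_f$, rather than the value $2$ of a weakly coupled scalar.

\subsection{Further dualities}
Equation~(\ref{eq:replace}) requires only that no link be crossed in both directions.
This can be arranged for any lattice fermion in any dimension by giving each directed hop its own path of two links.
The backgrounds on opposite paths can then be chosen mutually inverse, so that the fermion side is the standard Wilson operator in an arbitrary U($N_f$) gauge field.

Because the identity holds for each $B$, we may integrate $B$ over any subgroup $G\subset\mathrm{U}(N_f)$ with any action.
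Lattice QED and QCD with Wilson quarks are thereby exactly dual to $\mathrm{U}(N)\times G$ gauge theories with bifundamental scalars and the vacuum angle $\pi$ for U($N$).
Since the normalized fermion side is independent of $N$, the bosonic theories with different $N\geq N_f$ are also dual to one another.

In 3D, the same steps with two-component spinors give $3+M'=(3+M)/t^2$, and the determinant for $-2<M<0$ supplies a Chern-Simons term of unit level~\cite{Golterman}.
We thus obtain a lattice realization of the U($N$) duality studied in Ref.~\cite{Zimet} that needs neither a low-temperature expansion nor an assumption about confinement.

\section{Summary}
We have shown that the U($N$) gauge-Higgs model in Eq.~(\ref{eq:boson_lattice}) equals $N_f$ free Wilson fermions for all $N\geq N_f$ and all scalar couplings.
Its critical line is Eq.~(\ref{eq:critical}), and all its local correlation functions follow from Eq.~(\ref{eq:correlators}).
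With the boson side defined by this lattice model, the continuum limit establishes
\begin{align*}
& \text{$N_f$ free Dirac fermions} \\
&\leftrightarrow\ \text{U($N$) theory with $N_f$ scalars and vacuum angle $\pi$}.
\end{align*}
For $N=N_f=1$, this realizes the proposal of Ref.~\cite{Furusawa} without perturbation theory and with the auxiliary fermion at the cutoff scale.
The other cases are its non-Abelian extension.

We have not solved the particular lattice action of Ref.~\cite{Furusawa}, nor shown that every regularization of Eq.~(\ref{eq:boson_continuum}) reaches the same fixed point.
For nearby actions, such as those with a small plaquette term, there is a perturbative argument.
Equation~(\ref{eq:map}) turns the perturbation into local fermion operators at each order.
The model is invariant under the four axis reflections, the exchange of the $12$ and $34$ planes, and charge conjugation combined with $1\leftrightarrow2$ and $3\leftrightarrow4$.
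Together with U($N_f$), these allow only $\bar\psi\psi$ and the isotropic kinetic term up to dimension four, so that the critical line should merely shift.
A nonperturbative proof of this stability remains open.
It would also be interesting to use the exact monopole correlation functions to test the dyon picture of the fermion proposed in Ref.~\cite{Furusawa}.

\onecolumngrid\appendix
\section{Derivation of Eq.~(\ref{eq:hua})}\label{app:hua}
The formula is due to Hua~\cite{Hua}, and we include the standard argument for completeness.
Let $\rho_\lambda$ run over the irreducible polynomial representations of GL($N$), with dimensions $d_\lambda$.
For $\|V\|<1$ and unitary $U$, the Cauchy identity~\cite{Macdonald} reads
\begin{align}
\frac1{\det(1-VU^\dagger)^N} = \sum_\lambda d_\lambda\tr\!\left[\rho_\lambda(V)\rho_\lambda(U^\dagger)\right],
\end{align}
and the series, ordered by degree, converges uniformly in $U$.
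Every polynomial $g$ in the entries of $U$ is a linear combination of the matrix elements of the $\rho_\lambda(U)$.
Schur orthogonality therefore gives
\begin{align}\label{eq:szego}
\int\!dU\,\frac{g(U)}{\det(1-VU^\dagger)^N} = g(V).
\end{align}
This extends to uniform limits of polynomials on the ball $\|U\|\leq1$, and $g(U)=f(U)/\det(1-V^\dagger U)^N$ is such a limit.
Since $\det(1-VU^\dagger)$ is the complex conjugate of $\det(1-V^\dagger U)$, Eq.~(\ref{eq:szego}) becomes
\begin{align}
\int\!dU\,\frac{f(U)}{|\det(1-V^\dagger U)|^{2N}} = \frac{f(V)}{\det(1-V^\dagger V)^N},
\end{align}
which is Eq.~(\ref{eq:hua}).
By linearity, $f$ may have Grassmann-valued coefficients.

\section{Derivation of the vacuum angles in Eqs.~(\ref{eq:effective}) and (\ref{eq:boson_continuum})}\label{app:det}
The same operator appears on both sides of the duality, so we consider $D_M[U]$ for a U($n$) link field whose plaquettes all satisfy $\|1-U_p\|\leq\varepsilon$.
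Let $\tilde D_M$ be the standard Wilson operator on $\Lambda$, obtained by keeping the transporters for $e=+e_a$ and using their inverses for $e=-e_a$.
It obeys $\tilde D_M^\dagger=\gamma^5\tilde D_M\gamma^5$.
A hop and its reverse in Eq.~(\ref{eq:wilson}) enclose one plaquette in the $12$ or $34$ plane.
Since $\|P_e\|=1$, the difference $E=D_M[U]-\tilde D_M$ satisfies
\begin{align}
\|E\| \leq 4\varepsilon,
\end{align}
and it vanishes if the plaquettes in these two planes are trivial.

A plaquette of $\Lambda$ formed from the forward paths encloses two plaquettes of $\Z^4$ for the pairs $(e_1,e_2)$ and $(e_3,e_4)$, and four for the other pairs.
Its holonomy is therefore within $4\varepsilon$ of the identity.
Hern\'andez, Jansen, and L\"uscher proved that $\tilde D_{-1}^\dagger\tilde D_{-1}\geq1-30\varepsilon'$ whenever all plaquettes are within $\varepsilon'$ of the identity [Eq.~(2.16) of Ref.~\cite{Hernandez}].
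By the triangle inequality, the singular values of $\tilde D_M$ are at least
\begin{align}
g = \sqrt{1-120\varepsilon}-|1+M|.
\end{align}
For $-2<M<0$, we have $g>4\varepsilon$ when $\varepsilon$ is small enough, independently of the volume.

The integer $Q=\frac12\tr\sgn(\gamma^5\tilde D_M)$ is then well defined and is the usual lattice index~\cite{Narayanan}.
The Hermitian matrix $\gamma^5\tilde D_M$ has $2nL^4-Q$ negative eigenvalues, and $\det\gamma^5=1$.
Therefore,
\begin{align}\label{eq:factorization}
\det D_M[U] = (-1)^Q\exp\!\left[\frac12\tr\ln\bigl(\tilde D_M^\dagger\tilde D_M\bigr)
+ \tr\ln\bigl(1+\tilde D_M^{-1}E\bigr)\right],
\end{align}
where the last logarithm is defined by its power series, which converges because $\|\tilde D_M^{-1}E\|\leq4\varepsilon/g<1$.
For $M>0$, the Hermitian part of $\tilde D_M$ is at least $M$, so its real determinant stays positive as $M$ is lowered from $+\infty$.
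Equation~(\ref{eq:factorization}) then holds for $4\varepsilon<M$ without the factor $(-1)^Q$.

For transporters taken along straight links from a fixed smooth connection on the torus, $Q$ equals the continuum index once the lattice is fine enough~\cite{Adams,Aoki}.
Our transporters differ from the straight ones by $O(a_\lat^2)$ in norm, which cannot close the gap.
Hence $Q$ agrees with the integral in Eq.~(\ref{eq:effective}), up to a sign convention that does not affect $(-1)^Q$.

Finally, $\tilde D_M$ has a finite range and a gap, so its inverse decays exponentially~\cite{Hernandez}.
The exponent in Eq.~(\ref{eq:factorization}) is thus a local gauge-invariant functional and has a derivative expansion.
Each reflection $x_\mu\to-x_\mu$ preserves $\Lambda$ and the set of paths, and it leaves $\det D_M[U]$ invariant because it is implemented on spinors by $\gamma^\mu\gamma^5$.
Up to dimension four, the expansion can therefore contain only a constant, the terms $\tr F_{\mu\nu}^2$ and $(\tr F_{\mu\nu})^2$ with nonuniversal coefficients that may depend on the plane, and topological terms.
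The topological terms can be read off from fields with $F_{12}=F_{34}=0$ and fluxes in the other planes.
For these fields $E=0$, so the exponent is real and reflection invariant and contains no such term.
The vacuum angle is thus carried entirely by the factor $(-1)^Q$, and it is $\pi$ for $-2<M<0$ and zero for $M>0$.

\twocolumngrid

\end{document}
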